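# Linear Systems and Hyperbolic Complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a very ample line bundle on a normal projective surface $X$. We show that the complement of a very generic curve of $|L|$ is Kobayashi hyperbolic and hyperbolically embedded, with exactly three exceptions: $X$ contains a line or a conic, $X$ contains infinitely many rational cubics, or $|L|$ is the system of plane quartics. For plane curves we also weaken the genericity assumption. In degree $d\ge 9$ it suffices to be very generic in an arbitrary very ample linear system. In degree $d\geq 5$ one may prescribe any number of nodes. A theorem of Guo, Hou and Xie reduces these statements to the absence of rational curves meeting the boundary in at most two points. We exclude such curves by differentiating them twice with respect to the equation of the boundary.

## 0. Introduction

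Kobayashi [Ko70] asked whether removing a generic hypersurface of large degree from $\mathbb P^n$ gives a hyperbolic manifold. The degree has to be at least $2n+1$ [Za87]. In the plane, Zaidenberg [Za89] constructed smooth curves with hyperbolic complement in each degree $d\ge5$. Throughout, *very generic* means outside a countable union of proper closed algebraic subsets of the parameter space under discussion.

For plane curves of high degree the question was answered by Siu and Yeung [SY96]. Demailly and El Goul [DEG00] reached $d\ge21$, and El Goul [EG03] reached $d\ge15$ with logarithmic jets. The bound was lowered to $14$ by Rousseau [Ro09], to $12$ by Hou, Huynh, Merker and Xie [HHMX26], and to $11$ by Cui, Hou, Liu and Xie [CHLX26]. Very recently Guo, Hou and Xie [GHX26a] proved the logarithmic Green–Griffiths–Lang conjecture for surfaces. Combining it with the algebraic results of Xu [Xu96] and Chen [Ch04], they obtained the optimal bound $d\ge5$, on a Zariski open set of curves and also for unions of generic curves. For higher dimensions, see [GHX26b].

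The same question arises for any surface $X$ and any very ample line bundle $L$. Brotbek and Deng [BD19] answered it when $X$ is smooth and $L$ is a high multiple of a very ample bundle. If $X$ is not uniruled, it carries at most countably many rational curves, and the answer follows quickly from [GHX26a]. The difficulty lies with rational surfaces, where rational curves move in families of arbitrarily large dimension. We give the answer for all pairs $(X,L)$. Degrees of curves are taken with respect to $L$.

**Main Theorem.** *Let $X$ be a normal complex projective surface, $L$ a very ample line bundle and $D$ a very generic member of $|L|$. Then $X\setminus D$ is complete hyperbolic and hyperbolically embedded in $X$, unless*

(a) *$X$ contains a line or a conic, or*

(b) *$X$ contains infinitely many rational cubics, or*

(c) *$(X,L)\simeq(\mathbb P^2,\mathcal O(4))$.*

*In each of these three cases $X\setminus D$ contains a nonconstant entire curve.*

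Taking multiples gives the exact degree bound on every surface.

**Corollary.** *Let $A$ be very ample on a normal projective surface $X$. The complement of a very generic member of $|dA|$ is hyperbolic for all $d\ge5$. For $d=4$ the only exception is $(\mathbb P^2,\mathcal O(1))$. For $d=3$ the exceptions are the pairs $(X,A)$ containing infinitely many lines. For $d=2$ they are the pairs containing a line, and $(\mathbb P^2,\mathcal O(2))$.*

The proof uses the completeness of the linear system only for a short list of surfaces. It therefore gives a Bertini theorem for hyperbolicity, which is new already in the plane.

**Theorem A.** *The complement of $D$ is complete hyperbolic and hyperbolically embedded in the following situations.*

(i) *$D$ is a very generic hyperplane section of a normal surface $X\subset\mathbb P^N$, not necessarily linearly normal. Here $X$ is in none of the cases (a), (b), (c), and its minimal resolution is neither a plane mapped by curves of degree $5,6,7$ or $8$, nor a Hirzebruch surface with fibres of degree $4$ or $5$.*

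(ii) *$D$ is a very generic member of a base point free linear system of plane curves of degree $d\ge9$, whose associated map is an immersion outside a finite set.*

In (ii), three parameters can replace the $d(d+3)/2$ parameters of the complete system. For instance, the complement of
$$\alpha x^d+\beta y^d+\gamma z^d+(x+y+z)^d=0$$
is hyperbolic whenever $d\ge9$ and $\alpha,\beta,\gamma$ are algebraically independent over $\mathbb Q$.

We can also prescribe the genus of a plane curve, in the optimal range of degrees.

**Theorem B.** *Let $d\ge5$ and $\delta\ge0$. Let $D$ be a very generic member of an irreducible component of the variety of reduced plane curves of degree $d$ with exactly $\delta$ nodes and no other singularity. Then $\mathbb P^2\setminus D$ is complete hyperbolic and hyperbolically embedded. In particular this holds for a very generic rational curve of degree $d\geq5$.*

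The transcendental part of all three theorems is supplied by [GHX26a]. Our task is to exclude rational curves $C$ having at most two points over $D$. If they exist, they deform with $D$. Their first variation gives a very negative quotient of the syzygy bundle $M$ of the linear system along $C$. This step goes back to Clemens, Ein and Voisin [Cl86, Ei88, Vo96], and to [Xu96, PR07] in the logarithmic case. It gives a contradiction when there are enough syzygies of small degree, and Theorem B is proved in this way.

An arbitrary very ample system need not have such syzygies. The new step is to differentiate a second time. An argument in the manner of Grauert and Mülich [GM75] shows that, if $L+3K$ is nef, the negative quotient depends locally only on the point of the surface, and not on the curve through it. Bertini's irreducibility theorem then produces a line or a conic. The surfaces on which $L+3K$ is not nef are identified by the cone theorem and treated directly.

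Two questions are left open. We do not know whether the planes and Hirzebruch surfaces set aside in Theorem A(i) give actual exceptions for special incomplete systems. We also do not prove that "very generic" can be replaced by "generic". This would follow from a uniform bound on the degrees of the curves $C$, such as the one used in [GHX26a] for plane curves.

Section 1 contains the reduction to rational curves and their first variation. Section 2 studies the second variation. The theorems are proved in Section 3.

## 1. Rational curves with two points on the boundary

**1.1. Background material.** Entire curves are nonconstant, and $\mathbb P(E)$ denotes the space of lines in $E$.

**1.1.1. Definition.** *Let $D$ be a curve on a projective surface $X$. A $\mathbb C^*$-curve of $(X,D)$ is an irreducible rational curve $C\not\subset D$ whose normalization has one or two points over $D$.*

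Through the exponential map, a $\mathbb C^*$-curve gives an entire curve in $X\setminus D$. The converse rests on the following result.

**1.1.2. Theorem ([GHX26a, Theorem 1.2]).** *Let $Y$ be a smooth connected complex projective surface and $D$ a reduced simple normal crossing divisor with $K_Y+D$ big. Every entire curve in $Y\setminus D$ lies in an irreducible algebraic curve $C\not\subset D$ whose normalization $\nu:\tilde C\to Y$ satisfies*
$$2g(\tilde C)-2+\#\nu^{-1}(D)\le0 .$$

**1.1.3. Proposition.** *Let $X$ be a normal projective surface with minimal resolution $Y$. Let $D$ be an ample reduced curve in the smooth locus of $X$, with at most nodes. Assume that $K_Y+D$ is big and has positive degree on each component of $D$. If $(X,D)$ has no $\mathbb C^*$-curve, then $X\setminus D$ is complete hyperbolic and hyperbolically embedded in $X$.*

*Proof.* Blow up the nodes of $D$ on $Y$. The reduced total transform of $D$ has simple normal crossings, and its log canonical class is the pull-back of $K_Y+D$. An entire curve in $X\setminus D$ lifts to this surface, so it lies in a curve as in Theorem 1.1.2. The image of that curve in $X$ is a curve, hence meets the ample divisor $D$. The inequality of Theorem 1.1.2 then makes it a $\mathbb C^*$-curve. Thus $X\setminus D$ contains no entire curve.

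The rest is Green's argument [Gr77]. If $X\setminus D$ is not hyperbolically embedded, Brody's lemma gives an entire curve $f$ in $X$ which is a locally uniform limit of discs in $X\setminus D$ [Ko98, §3.6]. By Hurwitz's theorem, $f$ avoids $D$ or lies in $D$, and the first possibility has been excluded.

The curve $f$ cannot pass through a node. It would meet one of the two local branches without being contained in it, which again contradicts Hurwitz's theorem. So $f$ lies in $D_i\setminus\operatorname{Sing}D$ for a component $D_i$ of $D$. This Riemann surface has Euler characteristic $-(K_Y+D)\cdot D_i<0$, a contradiction. Finally, a hyperbolically embedded complement of a Cartier divisor is complete hyperbolic [Ko98, §3.3]. ∎

**1.2. Families of $\mathbb C^*$-curves.** Let $Y$ be a smooth projective surface and $L$ a line bundle. Let $\mathcal S\subset H^0(Y,L)\setminus\{0\}$ be a smooth irreducible locally closed cone. We assume that the curves $D_F=\{F=0\}$, $F\in\mathcal S$, form a relative normal crossing divisor in $Y\times\mathcal S$. Two examples will be used: the smooth members of a base point free linear system, and a component of the variety of $\delta$-nodal plane curves.

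**1.2.1. Lemma.** *Either $(Y,D_F)$ has no $\mathbb C^*$-curve for very generic $F\in\mathcal S$, or there are an irreducible variety $S=\mathbb C^*\times S_0$, an étale morphism $S\to\mathcal S$, $s\mapsto F_s$, and a morphism*
$$\nu:\mathbb P^1\times S\longrightarrow Y$$
*with the following properties, where $D_s=\{F_s=0\}$.*

(i) *Each $\nu_s$ is the normalization of a $\mathbb C^*$-curve $C_s$ of $(Y,D_s)$, and $\nu_s^{-1}(D_s)\subset\{0,\infty\}$.*

(ii) *The factor $\mathbb C^*$ acts on $F_s$ by scalar multiplication and leaves $\nu_s$ unchanged.*

*Proof.* Let $\mathcal S_0=\mathcal S\cap\{\ell=1\}$, where $\ell$ is a linear form which is not identically zero on $\mathcal S$. Then $\mathbb C^*\times\mathcal S_0$ is open in $\mathcal S$. The pairs in $\mathcal S_0\times\operatorname{Hom}(\mathbb P^1,Y)$ satisfying (i) form a countable union of irreducible locally closed subvarieties. If none of them dominates $\mathcal S_0$, the first alternative holds. Otherwise one of them contains an irreducible subvariety which is dominant and generically finite over $\mathcal S_0$. Take for $S_0$ an open subset of it which is étale over $\mathcal S_0$. ∎

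We call such data a *family of $\mathbb C^*$-curves over $\mathcal S$*. The family is *moving* if $\nu$ is dominant. Otherwise all the $C_s$ are the same curve. We put
$$m=L\cdot C_s>0,\qquad a=-K_Y\cdot C_s,\qquad \kappa=(K_Y+L)\cdot C_s=m-a .$$

**1.2.2. Remark.** A generic member of a base point free linear system meets a fixed irreducible curve of degree $m$ in $m$ distinct points. Hence, over such a system, a family which is not moving has $m\le2$.

**1.3. The first variation.** Consider a moving family and a generic $s\in S$. We identify $T=T_sS$ with a subspace of $H^0(Y,L)$, which contains $F_s$. Let $r$ be the number of zeros of $d\nu_s$, counted with multiplicity. The normal line bundle
$$N=(\nu_s^*T_Y/T_{\mathbb P^1})/\text{torsion}$$
has degree $a-2-r$. Differentiating $\nu$ in the directions of $S$ gives a morphism
$$\theta:T\otimes\mathcal O_{\mathbb P^1}\longrightarrow N .$$
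It is nonzero because $\nu$ is dominant. Therefore
$$a\ge 2+r. \tag{1}$$
Moreover $\theta(F_s)=0$ by Lemma 1.2.1(ii). Define the syzygy sheaf
$$M=\ker\,(T\otimes\mathcal O_Y\to L).$$

**1.3.1. Proposition.** *The morphism $\nu_s^*M\to N$ induced by $\theta$ is nonzero, and its image has degree at most $-\kappa$.*

*Proof.* At a generic $z\in\mathbb P^1$, the fibre of $\nu_s^*M$ is the hyperplane of those $G\in T$ which vanish at $\nu_s(z)$. It does not contain $F_s$. Since $\theta(F_s)=0$ and $\theta\ne0$, the restriction of $\theta$ to this hyperplane is nonzero.

Let $\mathcal D\subset Y\times S$ be the union of the $D_s$, and let $\mathcal T$ be the restriction of $T_{Y\times S}(-\log\mathcal D)$ to $Y\times\{s\}$. The exact sequence
$$0\to T_Y(-\log D_s)\to\mathcal T\to T\otimes\mathcal O_Y\to0$$
shows that $\nu_s^*\mathcal T$ has rank $2+\dim T$ and degree $-\kappa$.

The map $\Phi=(\nu,\mathrm{pr}_S):\mathbb P^1\times S\to Y\times S$ satisfies $\Phi^{-1}(\mathcal D)\subset\{0,\infty\}\times S$. So it has a logarithmic differential
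$$d\Phi:\ T_{\mathbb P^1}(-\log\{0,\infty\})\oplus(T\otimes\mathcal O_{\mathbb P^1})\longrightarrow\nu_s^*\mathcal T .$$
This map is injective and its source is a trivial bundle. Its cokernel has therefore rank one and degree $-\kappa$.

Write a tangent vector to $Y\times S$ as $(\xi,G)$, and define $\psi:\nu_s^*\mathcal T\to N$ by $\psi(\xi,G)=\theta(G)-[\xi]$. Then $\psi\circ d\Phi=0$ and $\psi\neq0$. Hence the image of $\psi$ is the cokernel of $d\Phi$ modulo torsion, and has degree at most $-\kappa$.

A local section $G$ of $M$ gives a vector field $(0,G)$ along $Y\times\{s\}$. This field annihilates the equation of $\mathcal D$, so it is logarithmic. Thus $M\subset\mathcal T$, and the image of $\nu_s^*M$ is contained in that of $\psi$. ∎

**1.3.2. Corollary.** *Let $B_i$ be line bundles on $Y$, and let $\bigoplus B_i^{-1}\to M$ be surjective at the generic point of $C_s$. Then $\kappa\le\max_i B_i\cdot C_s$.*

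*Proof.* Some $\nu_s^*B_i^{-1}$ maps nontrivially to a line bundle of degree at most $-\kappa$. ∎

**1.4. Two cases with syzygies of small degree.**

**1.4.1. Proposition.** *For $D$ as in Theorem B, the pair $(\mathbb P^2,D)$ has no $\mathbb C^*$-curve.*

*Proof.* Let $\mathcal S$ be the cone over the given component. By Severi's theorem [Se06, §4.7] it is smooth, and its tangent space at a curve $D$ is $T=H^0(I_\Delta(d))$, where $\Delta$ is the set of nodes of $D$.

Suppose that there is a family of $\mathbb C^*$-curves over $\mathcal S$. The cone $\mathcal S$ is invariant under $GL_3$, and a generic translate of $D$ meets a fixed curve in at least $d\geq5$ distinct points. So the family is moving.

Let $n:\tilde D\to D$ be the normalization. Adjunction gives
$$0\to\mathcal O_{\mathbb P^2}(-1)\to I_\Delta(d-1)\to n_*\omega_{\tilde D}\otimes\mathcal O(2)\to0,$$
whence $H^1(I_\Delta(d-1))=0$. Also $H^2(I_\Delta(d-2))=0$. Thus $I_\Delta(d)$ is $0$-regular in the sense of Castelnuovo and Mumford, so it is globally generated, and
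$$0\to M\to T\otimes\mathcal O_{\mathbb P^2}\to I_\Delta(d)\to0$$
is exact. This sequence gives $H^1(M)=0$ and $H^2(M(-1))=0$. Hence $M(1)$ is $0$-regular and globally generated. Corollary 1.3.2 now reads $(d-3)\deg C_s\le\deg C_s$, which is false for $d\ge5$. We conclude by Lemma 1.2.1. ∎

On the Hirzebruch surface $\mathbb F_n$, let $f$ be a fibre, $E$ a section with $E^2=-n$, and $E'=E+nf$.

**1.4.2. Proposition.** *Let $L=kE'+lf$ with $k\ge4$ and $l\ge0$. Assume that $l\ge4$ if $n=0$, and that $l\geq1$ if $n=1$. Then $(\mathbb F_n,L)$ has no moving family of $\mathbb C^*$-curves over the smooth members of $|L|$.*

*Proof.* In suitable coordinates $u,v$ on the open torus, $H^0(L)$ has the basis
$$u^iv^j,\qquad 0\le j\le k,\quad 0\le i\le l+n(k-j).$$
Here $u$ is a quotient of two sections of $\mathcal O(f)$, and $v$ is a quotient of two sections of $\mathcal O(E')$. These four sections have no zeros on the torus.

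If two monomials satisfy $G_1/G_0=\sigma_1/\sigma_0$ with $\sigma_0,\sigma_1\in H^0(B)$, then $G_1\otimes\sigma_0-G_0\otimes\sigma_1$ defines a morphism $B^{-1}\to M$. Any two monomials of the basis are joined by a chain whose successive quotients are $u^{\pm1}$ or $v^{\pm1}$. So, over the torus, $M$ is generated by copies of $\mathcal O(-f)$ and $\mathcal O(-E')$.

For a moving family put $\alpha=E'\cdot C_s$ and $\beta=f\cdot C_s$. These numbers are nonnegative and not both zero. As $K_{\mathbb F_n}=-2E'+(n-2)f$, Corollary 1.3.2 gives
$$(k-2)\alpha+(l+n-2)\beta\le\max(\alpha,\beta).$$
If $n=0$, the left side is at least $2(\alpha+\beta)$. If $n\ge1$, it is at least $2\alpha$, while $\alpha=E\cdot C_s+n\beta\ge\beta$. Both cases are impossible. ∎

## 2. The second variation

In this section $V\subset H^0(Y,L)$ is an arbitrary base point free linear system, and $\phi:Y\to\mathbb P(V^*)$ is the associated morphism. We take for $\mathcal S$ the set of equations of its smooth members. Then $T=V$ for all $s$, and
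$$M^*=(V^*\otimes\mathcal O_Y)/L^{-1}$$
is a globally generated vector bundle with determinant $L$. Let $H_s\subset\mathbb P(V^*)$ be the hyperplane defined by $F_s$, so that $D_s=\phi^{-1}(H_s)$.

**2.1. The conormal map.** Consider a moving family of $\mathbb C^*$-curves over $\mathcal S$. At a generic point $(z,s)$, the map $G\mapsto\theta(G)(z)$ is a nonzero linear form on $V$, defined up to a scalar. By Proposition 1.3.1, its restriction to the fibre of $M$ at $\nu(z,s)$ is nonzero too. This defines two rational maps
$$q:\mathbb P^1\times S\dashrightarrow\mathbb P(V^*),\qquad \lambda:\mathbb P^1\times S\dashrightarrow\mathbb P(M^*),$$
the second of which lifts $\nu$. Their indeterminacy loci have codimension at least two, so they do not dominate $S$. After replacing $S$ by an open subset, we may assume that $q$ and $\lambda$ are morphisms. The relation $\theta(F_s)=0$ means that
$$q_s(\mathbb P^1)\subset H_s. \tag{2}$$

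Geometrically, $\lambda(z,s)$ is the line joining $\phi(\nu(z,s))$ to $q(z,s)$. For fixed $s$, these lines form a scroll of the kind used by Coskun and Riedl [CR19].

Let $A\subset\nu_s^*M^*$ be the line subbundle corresponding to $\lambda_s$, for generic $s$. It is dual to the image of $\nu_s^*M\to N$. Proposition 1.3.1 therefore gives
$$\deg A\ge\kappa. \tag{3}$$

**2.1.1. Lemma.** *Assume $\kappa>0$, and let $s$ be generic.*

(i) *There is a point $z\in\mathbb P^1$ with $q_s(z)=\phi(\nu_s(z))$.*

(ii) *If $q_s$ is constant with value $b$, the scheme $(\phi\circ\nu_s)^{-1}(b)$ has length at least $\kappa$.*

*Proof.* The composition
$$q_s^*\mathcal O(-1)\to V^*\otimes\mathcal O_{\mathbb P^1}\to\nu_s^*M^*$$
is nonzero and takes its values in $A$. Its zero scheme is the scheme on which $q_s$ and $\phi\circ\nu_s$ coincide. This scheme has length $\deg A+\deg q_s^*\mathcal O(1)$, which is at least $\kappa$ by (3). ∎

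**2.2. An inequality of Grauert–Mülich type.** Since $\lambda$ lifts the dominant map $\nu$, its generic rank can be written $2+w$ with $w\ge0$. The integer $w$ measures how $\lambda$ varies among the curves of the family through a fixed point of $Y$. To bound it, we compare degrees in the derivative of $\lambda$, as in [GM75]. See [LRT23] for other uses of this method with families of curves.

**2.2.1. Proposition.** *One has $w\kappa\le2a-2$.*

*Proof.* Restrict everything to $\mathbb P^1\times\{s\}$, with $s$ generic. Let $R$ be the kernel of
$$d\nu:\ T_{\mathbb P^1}\oplus(V\otimes\mathcal O_{\mathbb P^1})\longrightarrow\nu_s^*T_Y .$$
The image of $d\nu$ has rank two, hence degree at most $a$. So $\deg R\ge2-a$. Since $d\nu$ is injective on the sheaf $T_{\mathbb P^1}$, the projection $R\to V\otimes\mathcal O_{\mathbb P^1}$ is injective. Every subsheaf of $R$ has therefore degree at most $0$. Consequently every quotient of $R$ has degree at least $2-a$.

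Put $Q=\nu_s^*M^*/A$. The relative tangent bundle of $\mathbb P(M^*)\to Y$ pulls back by $\lambda_s$ to $A^{-1}\otimes Q$. The differential of $\lambda$ maps $R$ into this bundle, and its image $I$ has rank $w$. By the preceding paragraph,
$$\deg I\ge2-a .$$
On the other hand $Q$ is globally generated, so its quotient by $I\otimes A$ has nonnegative degree. This gives
$$\deg I+w\deg A\le\deg Q=m-\deg A .$$
Combining the two inequalities with (3), we get
$$(w+1)\kappa\le(w+1)\deg A\le m+a-2=\kappa+2a-2. \qquad ∎$$

**2.2.2. Lemma.** *If $w=0$, the map $(\nu,q):\mathbb P^1\times S\to Y\times\mathbb P(V^*)$ has generic rank two.*

*Proof.* Let $W$ be the germ of the fibre of $\nu$ at a generic point $(z,s)$, and let $y=\nu(z,s)$. The germ $W$ is smooth, and $\lambda$ is constant on it. We must show that $q$ is constant on $W$.

Choose vectors $\hat y,q_0\in V^*$ representing $\phi(y)$ and $q(z,s)$. Since $\lambda$ is constant, $q|_W$ is represented by
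$$\hat q=q_0+c\,\hat y$$
for a holomorphic function $c$ on $W$. Regard the equation $F$ as a map $W\to V$. By (2), $\langle\hat q,F\rangle=0$.

A tangent vector $(\xi,G)$ to $W$ lies in the kernel of $d\nu$. So $\theta(G)$ vanishes at the point considered, that is, $\langle\hat q,G\rangle=0$. As $G$ is the derivative of $F$ along this vector, we have $\langle\hat q,dF\rangle=0$ on $W$. Differentiating the first identity now gives
$$0=\langle d\hat q,F\rangle=\langle\hat y,F\rangle\,dc .$$
But $\langle\hat y,F\rangle\ne0$, because $y\notin D_s$. Hence $c$ is constant. ∎

**2.3. Existence of a line or a conic.** We consider the following condition on the linear system.

$(*)$ *The morphism $\phi$ is nonconstant, and it is an immersion outside the inverse image of a finite subset of $\mathbb P(V^*)$.*

Under $(*)$, the map $\phi$ is an immersion at every point of a generic member of the system.

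**2.3.1. Theorem.** *Let $V\subset H^0(Y,L)$ be a base point free linear system satisfying $(*)$. Assume that $L+3K_Y$ is nef and that no irreducible curve on $Y$ has degree $1$ or $2$. Then $(Y,D)$ has no $\mathbb C^*$-curve for a very generic member $D$ of the system.*

*Proof.* Suppose the contrary. Lemma 1.2.1 gives a family, which is moving by Remark 1.2.2. The nefness of $L+3K_Y$ and (1) give
$$\kappa\ge2a\ge4. \tag{4}$$
So $w=0$ by Proposition 2.2.1. By Lemma 2.2.2, the closure of the image of $(\nu,q)$ is an irreducible surface
$$Z\subset Y\times\mathbb P(V^*).$$
Let $p:Z\to\mathbb P(V^*)$ be the second projection. By (2), the irreducible curve $C'_s=(\nu_s,q_s)(\mathbb P^1)$ lies in $p^{-1}(H_s)$. There are two cases.

*Case 1: $\dim p(Z)\le1$.* For generic $s$ the set $H_s\cap p(Z)$ is finite, so $q_s$ is constant, with value $b\in H_s$. The scheme $(\phi\circ\nu_s)^{-1}(b)$ is supported in $\nu_s^{-1}(D_s)\subset\{0,\infty\}$. As $\phi$ is an immersion along $D_s$, its length at a point $z$ of its support is
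$$1+\operatorname{ord}_z d(\phi\circ\nu_s)=1+\operatorname{ord}_z d\nu_s .$$
Lemma 2.1.1(ii) and (1) give $\kappa\le2+r\le a$. This contradicts (4).

*Case 2: $\dim p(Z)=2$.* By Bertini's irreducibility theorem [La04, Theorem 3.3.1], the inverse image under $p$ of a generic hyperplane is an irreducible curve. Hence, as sets,
$$p^{-1}(H_s)=C'_s\qquad\text{for generic } s. \tag{5}$$

Let $Z_0$ be the intersection of $Z$ with the graph of $\phi$. It is a proper subset of $Z$, because for $z\in\mathbb C^*$ the point $q_s(z)$ lies in $H_s$ and $\phi(\nu_s(z))$ does not. By Lemma 2.1.1(i), the set $p(Z_0)$ meets a generic hyperplane, so it is infinite. There is thus an irreducible curve $\Gamma\subset Y$, independent of $s$, such that $L\cdot\Gamma>0$ and
$$(y,\phi(y))\in Z\qquad\text{for all } y\in\Gamma .$$

For generic $s$, the curve $D_s$ meets $\Gamma$ in $L\cdot\Gamma$ distinct points. If $y$ is one of them, then $(y,\phi(y))\in p^{-1}(H_s)$, so $y\in C_s$ by (5). But $C_s\cap D_s$ has at most two points. Hence $L\cdot\Gamma\in\{1,2\}$, contrary to the assumption. ∎

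**2.4. Irrational ruled surfaces.** On these surfaces no assumption on $L+3K_Y$ is needed.

**2.4.1. Lemma.** *Let $Y$ be a $\mathbb P^1$-bundle over a curve $B$ of positive genus, with fibres of degree $m\ge4$. Let $V$ be base point free, satisfy $(*)$, and map $Y$ birationally onto its image. Then $(Y,D)$ has no $\mathbb C^*$-curve for a very generic member $D$ of the system.*

*Proof.* All rational curves on $Y$ are fibres. A family of $\mathbb C^*$-curves would be moving by Remark 1.2.2, and would define a dominant morphism $S\to B$. After shrinking $S$, we may assume that $\phi$ is an immersion along every $D_s$.

Let $C$ be a generic fibre. It is mapped birationally onto a curve $\phi(C)$ of degree $m$. The hyperplanes $H_s$ with $C_s=C$ form a constructible set of codimension one in $\mathbb P(V)$. Each of them cuts on $C$ a divisor with a multiple point, at which $\phi|_C$ is an immersion. So they belong to the dual variety of $\phi(C)$. This variety is an irreducible hypersurface, so they are dense in it.

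In characteristic zero, a generic tangent hyperplane to a curve of degree $m\geq2$ is simply tangent at a single point, by biduality. It therefore cuts $m-1\ge3$ distinct points on $C$. This is a contradiction. ∎

## 3. Proof of the Main Theorem

We first check that there is a $\mathbb C^*$-curve for generic $D$ in the three exceptional cases. In case (a), take the line or the conic. In case (c), take an inflectional tangent of the quartic.

In case (b), the surface contains an algebraic family of rational cubics $C_t$ with infinitely many distinct members. The hyperplanes which are tangent to $C_t$ at a smooth point, and do not contain it, are dense in its dual hypersurface. Distinct curves have distinct dual hypersurfaces, by biduality. So these hyperplanes, for all $t$ together, form a dense constructible subset of $|L|$. Each of them cuts at most two points on the normalization of the corresponding cubic.

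Assume now that none of (a), (b), (c) holds. Let $Y\to X$ be the minimal resolution, and keep the notation $L$ for the pull-back, which is nef and big. Any linear system which embeds $X$ satisfies $(*)$ on $Y$. Its generic member $D$ is smooth, irreducible and disjoint from $\operatorname{Sing}X$. Since (a) fails, no irreducible curve on $Y$ has degree $1$ or $2$.

By Mori's cone theorem for surfaces [KM98, Theorems 1.24 and 1.28], the closed cone of curves of $Y$ is generated by its part on which $K_Y\ge0$ and by extremal curves $R$ of the following three kinds.

1. *$R$ is a $(-1)$-curve.* It is not contracted in $X$, since the resolution is minimal. So $-K_Y\cdot R=1$ and $L\cdot R\ge3$.
2. *$Y$ is a $\mathbb P^1$-bundle and $R$ is a fibre.* Since (b) fails, $-K_Y\cdot R=2$ and $L\cdot R\ge4$.
3. *$Y=\mathbb P^2$ and $R$ is a line.* Since (b) and (c) fail, $-K_Y\cdot R=3$ and $L\cdot R\ge5$.

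It follows that $3L+5K_Y$ is nef. Therefore
$$5(K_Y+L)=(3L+5K_Y)+2L$$
is big and has positive degree on $D$. By Proposition 1.1.3, it remains to show that $(Y,D)$ has no $\mathbb C^*$-curve for very generic $D$.

If $L+3K_Y$ is nef, this is Theorem 2.3.1. Otherwise $L+3K_Y$ is negative on one of the curves $R$ above, which cannot be of the first kind. Three possibilities are left.

- *$Y$ is a $\mathbb P^1$-bundle over a curve of positive genus.* Then Lemma 2.4.1 applies.
- *$Y=\mathbb P^2$ and $L=\mathcal O(d)$ with $5\le d\le8$.* Then Proposition 1.4.1 applies, with $\delta=0$.
- *$Y=\mathbb F_n$ and $L=kE'+lf$ with $k\in\{4,5\}$.* Here $l=L\cdot E\ge0$. If $n=0$, the curve $E$ is a fibre of the other ruling, so $l\ge4$. If $n=1$, it is a $(-1)$-curve, so $l\ge3$. Since $X$ is normal, $H^0(X,L)=H^0(Y,L)$. Proposition 1.4.2 excludes moving families and Remark 1.2.2 excludes the others. We conclude by Lemma 1.2.1.

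This proves the Main Theorem. The Corollary is the case $L=dA$. ∎

*Proof of Theorem A.* The completeness of the linear system was used only in the last two possibilities above, and these are excluded in (i). For (ii), the bundle $L+3K_{\mathbb P^2}=\mathcal O(d-9)$ is nef, every curve has degree at least $d$, and $(*)$ holds. So Theorem 2.3.1 and Proposition 1.1.3 apply. ∎

*Proof of Theorem B.* The class $K_{\mathbb P^2}+D=\mathcal O(d-3)$ is ample, so the statement follows from Propositions 1.4.1 and 1.1.3. ∎

**3.1. Example.** The system spanned by $x^d,y^d,z^d,(x+y+z)^d$ defines an immersion wherever at most one of the four linear forms vanishes, that is, outside six points. So Theorem A(ii) applies when $d\ge9$. The existence of a $\mathbb C^*$-curve is invariant under automorphisms of the field $\mathbb C$, and these act transitively on algebraically independent triples. Hence every such triple $(\alpha,\beta,\gamma)$ gives a hyperbolic complement, as stated in the introduction.

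**3.2. Remark.** The immersion hypothesis in Theorem A(ii) cannot be weakened to birationality. Consider the curves
$$P(x,y)+z^{d-1}\ell(x,y,z)=0,$$
where $P$ is any binary form of degree $d$ and $\ell$ is any linear form. They form a base point free system of dimension $d+3$, which maps the plane birationally onto its image. Yet a generic member meets each line of $\{P=0\}$ in only two points.
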